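\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Finite energy and quasi-invariance]{Stationary Point Processes from Free Fermion Algebras:\\ Finite Energy and Quasi-Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

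\begin{abstract}
Olshanski's passage from a point process back to a fermionic state requires quasi-invariance under finite permutations. We study this property, and the stronger property of finite energy, for translation-invariant processes on $\Z^d$. We prove that every stationary determinantal point process given by a positive contraction other than a projection has finite energy. This proves a conjecture of Lyons and Steif for all kernels except projections, among which Ghosh found counterexamples. For projections with Jordan measurable spectral set, we show that the conjecture fails only through number rigidity. On the rigid side, we prove that the process given by a finite union of arcs is quasi-invariant exactly when this set has no rotational symmetry. The first result follows from a criterion for Pfaffian point processes.
\end{abstract}

\subjclass[2020]{60G55; 46L53; 60G10}
\maketitle

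\section{Introduction}

\subsection{Stationary point processes from quasi-free states}
Let $\X=\Z^d$, and let $\Sigma$ be the Borel $\sigma$-algebra of $\Omega=\{0,1\}^{\X}$. We identify $\omega\in\Omega$ with its set of occupied sites, and write $\Sigma_\Lambda$ for the $\sigma$-algebra generated by the coordinates in $\Lambda\subset\X$. The standard basis of $\ell^2(\X)$ is $\{e_x\}$, complex conjugation is $J$, and inner products are linear in the second argument.

Our notation for free fermions follows Koshida \cite{Koshida}. On $\cK=\ell^2(\X)\oplus\ell^2(\X)$, put $\Gamma(u,v)=(Jv,Ju)$. The CAR algebra $\mathcal C(\cK,\Gamma)$ has generators $B(v)$, linear in $v\in\cK$, with $B(v)^*=B(\Gamma v)$ and $\{B(v)^*,B(w)\}=(v,w)$. We set $a_x^*=B((e_x,0))$ and embed $C(\Omega)$ by $\omega(x)\mapsto a_x^*a_x$. Each operator in
\[
\mathcal Q(\cK,\Gamma)=\{S\mid 0\le S\le1,\ \Gamma S\Gamma=1-S\}
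\]
defines a quasi-free state with $\varphi_S(B(v)^*B(w))=(v,Sw)$. Its restriction to $C(\Omega)$ is a Pfaffian point process (PfPP) $M^S$ \cite{Koshida}.

Let $\lambda$ be Lebesgue measure on $\T^d=\mathbb R^d/\Z^d$, and let $\hat h(\theta)=\sum_xh(x){\rm e}^{-2\pi{\rm i}\theta\cdot x}$. If $S$ commutes with translations, then $M^S$ is stationary, and $S$ acts on Fourier transforms as multiplication by a $2\times2$ matrix $\widehat S(\theta)$. The basic examples come from a measurable \emph{symbol} $f\colon\T^d\to[0,1]$. Set
\[
K(x,y)=\int_{\T^d}f(\theta){\rm e}^{2\pi{\rm i}\theta\cdot(x-y)}\,\lambda({\rm d}\theta),\qquad S=(1-K)\oplus JKJ.
\]
Then $\varphi_S(a_y^*a_x)=K(x,y)$, and $M^S$ is the determinantal point process (DPP) with kernel $K$. We denote it by $M^f$. These are the processes studied in \cite{LS,ST}. The operator $K$ is a projection exactly when $f=\chi_E$ almost everywhere for some set $E$. Its range is then
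\[
\cH_E=\{h\in\ell^2(\X)\mid \hat h=0\text{ almost everywhere outside }E\}.
\]

\subsection{Finite energy}
For a probability measure $M$ on $\Omega$, put $p_x=M(\omega(x)=1\mid\Sigma_{\X\setminus\{x\}})$.

\begin{Definition}
The measure $M$ is \emph{insertion tolerant} if $p_x>0$ almost surely for every $x$, and \emph{deletion tolerant} if $p_x<1$ almost surely for every $x$. It has \emph{finite energy} if it has both properties. It is \emph{number rigid} \cite{GP} if, for every finite $F$, the count $\#(\omega\cap F)$ agrees almost surely with a $\Sigma_{\X\setminus F}$-measurable function.
\end{Definition}

Finite energy means that flipping any one coordinate preserves the measure class. It therefore implies quasi-invariance under the group $\Sym$ of finite permutations of $\X$.

Lyons and Steif conjectured that the processes $M^f$ have finite energy \cite[Conjecture~9.9]{LS}. They showed that the essential infimum of $p_0$ is the harmonic mean of $f$, which settles the case where $1/f$ and $1/(1-f)$ are integrable. For Gibbs descriptions of certain kernels without the eigenvalues $0$ and $1$, see \cite{ST,Yoo}. Ghosh \cite{Ghosh} disproved the conjecture for the indicator of an arc, by showing that this process is number rigid. Ghosh and Krishnapur \cite{GK} proved that only projections give number rigid DPPs. For the other symbols, this yields $0<p_0<1$ with positive probability, whereas the conjecture requires probability one. Our main result is the following.

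\begin{Theorem}\label{thm:main}
Let $d\ge1$, and let $f\colon\T^d\to[0,1]$ be measurable.
\begin{enumerate}
\item If $f$ is not almost everywhere equal to an indicator function, then $M^f$ has finite energy.
\item If $f=\chi_E$ with $\lambda(\partial E)=0$, then either $M^f$ is number rigid or it has finite energy.
\end{enumerate}
\end{Theorem}

Part (1) assumes no regularity of $f$, and the set where $0<f<1$ may have arbitrarily small positive measure. The two parts together show that, for every Riemann integrable symbol, number rigidity is the only obstruction to the conjecture. A dichotomy of this kind was found for Gaussian perturbed lattices by Peres and Sly \cite{PS}.

We obtain part (1) from a statement about PfPPs. For a translation-invariant $S$, let
\[
E_+=\big\{\theta\mid(1,0)^{\rm T}\in\ran(1-\widehat S(\theta))\big\},\qquad
E_-=\big\{\theta\mid(0,1)^{\rm T}\in\ran(1-\widehat S(\theta))\big\}.
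\]

\begin{Theorem}\label{thm:pfaffian}
Let $S\in\mathcal Q(\cK,\Gamma)$ commute with translations, and let $\rho=M^S(\omega(0)=1)$. If $\lambda(E_+)>\rho$, then $M^S$ is insertion tolerant. If $\lambda(E_-)>1-\rho$, then $M^S$ is deletion tolerant.
\end{Theorem}

The idea is as follows. Counting von Neumann dimensions produces a function with spectrum in $E_+$ that vanishes at all particles. Shrinking the spectrum slightly allows us to multiply it by a trigonometric polynomial, and so to impose any finite set of further zeros. The existence of such a function that is nonzero at the origin thereby becomes a tail event. The Fock representation converts the function into a lower bound for $p_0$.

\subsection{Quasi-invariance of rigid processes}
Quasi-invariance under $\Sym$ is the hypothesis of Olshanski's construction of a fermionic state from a measure \cite{Ols20}, and hence of the notion of perfectness studied in \cite{Koshida}. Among projections, it was proved by Olshanski for the gamma kernel \cite{Ols11}, and by Bufetov for a general class of integrable kernels $(A(x)B(y)-B(x)A(y))/(x-y)$ \cite{Buf}; see also \cite{BO}. Bufetov's theorem covers $f=\chi_E$ for a single arc $E$. His proof expresses the Radon--Nikod\'ym derivative as a multiplicative functional, using a division property that is not available for several arcs. We treat several arcs without a formula for the derivative.

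\begin{Theorem}\label{thm:arcs}
Let $d=1$, and let $E$ be a finite union of arcs with $0<\lambda(E)<1$. The number rigid process $M^{\chi_E}$ is $\Sym$-quasi-invariant if and only if no nontrivial rotation of $\T$ preserves $E$ up to a null set.
\end{Theorem}

When $E$ has no such symmetry, the configuration outside a finite set determines the number of particles inside, and every arrangement of that many particles has positive conditional probability.

\begin{Corollary}\label{cor:irreducible}
The finite energy measures in Theorems~\ref{thm:main} and~\ref{thm:pfaffian}, and the quasi-invariant measures in Theorem~\ref{thm:arcs}, are $\Sym$-ergodic. For each of them, the Koopman-type representation $\mathcal T^M$ of $C(\Omega)\rtimes\Sym$ on $L^2(\Omega,M)$ from \cite{Ols20} is defined and irreducible.
\end{Corollary}

By the Burton--Keane theorem \cite{BK}, the finite energy measures also have almost surely at most one infinite cluster of occupied sites.

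\begin{Remark}
We do not decide which alternative of Theorem~\ref{thm:main}(2) holds for a given $E$; the analogous question on $\mathbb R^d$ is raised in \cite{GK}. We also leave open the dichotomy when $\lambda(\partial E)>0$, quasi-invariance of rigid processes beyond Theorem~\ref{thm:arcs}, and PfPPs given by non-diagonal projections.
\end{Remark}

\subsection*{Organization}
Section~\ref{sect:prelim} collects facts about conditional probabilities. Section~\ref{sect:dimension} proves a zero-one law for functions with prescribed spectrum and random support. Theorems~\ref{thm:main} and~\ref{thm:pfaffian} are proved in Section~\ref{sect:energy}, and Theorem~\ref{thm:arcs} and Corollary~\ref{cor:irreducible} in Section~\ref{sect:quasi}.

\section{Quasi-free states and conditional probabilities}\label{sect:prelim}

Translation invariance is not used in this section.

\subsection{Fock representation and tail triviality}
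We use the purification of a quasi-free state; see \cite{Araki} and \cite[Section~2.1]{Koshida}. Equip $\cK\oplus\cK$ with the involution $\Gamma\oplus(-\Gamma)$. The projection
\[
P_S=\begin{pmatrix}S&S^{1/2}(1-S)^{1/2}\\ S^{1/2}(1-S)^{1/2}&1-S\end{pmatrix}
\]
defines an irreducible Fock representation of the CAR algebra of the doubled space, with vacuum $\bm1$. Write $B(v)$ and $B'(v)$ for the operators representing $(v,0)$ and $(0,v)$. The two families anticommute with each other, and each of these operators has norm at most $\|v\|$. The vectors $B(v)\bm1$ and $B'(v)\bm1$ are the one-particle vectors $P_S(v,0)$ and $P_S(0,v)$. The vacuum state restricts to $\varphi_S$ on the first family.

Let $\Pi$ be the projection-valued measure on $\Omega$ given by the action of $C(\Omega)$. Then $M^S(A)=\|\Pi(A)\bm1\|^2$. Since $C(\Omega)$ consists of even elements, $\Pi(A)$ commutes with every $B'(v)$.

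The next lemma is known for DPPs \cite{Lyons,BQS}. The proof is the usual argument with observables at infinity.

\begin{Lemma}\label{lem:tail}
The tail $\sigma$-algebra of $M^S$ is trivial.
\end{Lemma}
\begin{proof}
Let $A$ be a tail event. For every $x$, the projection $\Pi(A)$ lies in the von Neumann algebra generated by $a_z^*a_z$, $z\ne x$. Thus it commutes with $a_x$ and $a_x^*$. It also commutes with all $B'(v)$, so it is a scalar by irreducibility.
\end{proof}

\subsection{A criterion for tolerance}
The following bound plays the role of the Szeg\H{o} infimum in \cite{LS}.

\begin{Lemma}\label{lem:criterion}
For $M^S$-almost every $\omega$, the following hold for all $h\in\ell^2(\X)$ with $h(0)=1$.
\begin{enumerate}
\item If $h$ vanishes on $\omega\setminus\{0\}$ and $(h,0)\in\ran(1-S)^{1/2}$, then $p_0(\omega)>0$.
\item If $h$ vanishes outside $\omega\cup\{0\}$ and $(0,h)\in\ran(1-S)^{1/2}$, then $p_0(\omega)<1$.
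\end{enumerate}
\end{Lemma}
\begin{proof}
If $v=(1-S)^{1/2}w$, then $P_S(v,0)=P_S(0,S^{1/2}w)$. Hence, for every $A\in\Sigma$,
\begin{equation}\label{eq:mirror}
\|\Pi(A)B(v)\bm1\|=\|B'(S^{1/2}w)\Pi(A)\bm1\|\le\|w\|\,M^S(A)^{1/2}.
\end{equation}

For (1), take $v=(h,0)$. Given a finite $\Lambda\subset\X\setminus\{0\}$ and $i\in\{0,1\}$, let $A_i$ be the set of configurations that agree with $\omega$ on $\Lambda$ and have the value $i$ at the origin. Let $h'$ be the restriction of $h$ to $\X\setminus(\Lambda\cup\{0\})$. For $z\in\Lambda$, either $h(z)=0$ or $\Pi(A_1)a_z^*=0$. Therefore
\[
\Pi(A_1)B(v)=a_0^*\Pi(A_0)+B((h',0))\Pi(A_1).
\]
Since $a_0^*$ is isometric on the range of $\Pi(A_0)$, \eqref{eq:mirror} gives
\[
M^S(A_0)\le(\|w\|+\|h\|)^2M^S(A_1).
\]
Divide by $M^S(A_0\cup A_1)$, and let $\Lambda$ run through a fixed exhaustion of $\X\setminus\{0\}$. Outside a null set that does not depend on $h$, martingale convergence gives $1-p_0\le(\|w\|+\|h\|)^2p_0$. Thus $p_0>0$. For (2), take $v=(0,h)$, and interchange $a_z^*$ with $a_z$ and $A_0$ with $A_1$.
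\end{proof}

\subsection{Conditional kernels}\label{subsect:kernels}
Let $M$ be the DPP of a positive contraction $K$. For disjoint finite sets $F$ and $\Lambda$, consider the Schur complement
\begin{equation}\label{eq:schur}
K^{F,\Lambda}(\omega)=K_{FF}-K_{F\Lambda}\big(K_{\Lambda\Lambda}-\chi_{\Lambda\setminus\omega}\big)^{-1}K_{\Lambda F}.
\end{equation}
The inverse exists almost surely, because the absolute value of the determinant is the probability of the configuration seen on $\Lambda$. We use the following result of \cite{Lyons,BQS}. The matrices $K^{F,\Lambda}$ are positive contractions and form a martingale in $\Lambda$. As $\Lambda\uparrow\X\setminus F$, they converge almost surely to a limit $K^F$ that does not depend on the exhaustion, and $K^F$ is a correlation kernel of the conditional law of $\omega\cap F$ given $\Sigma_{\X\setminus F}$. In particular,
\begin{equation}\label{eq:mean}
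\Ex K^F=K_{FF}.
\end{equation}
Schur complements can be taken in stages and are continuous where defined. Thus, for $F\subset F'$, the matrix $K^F$ is almost surely obtained from $K^{F'}$ by \eqref{eq:schur} with $\Lambda=F'\setminus F$.

Call $\omega'$ an \emph{admissible modification} of $\omega$ in $F$ if it agrees with $\omega$ outside $F$ and has positive conditional probability given $\Sigma_{\X\setminus F}$. For almost every $\omega$, admissibility does not depend on the choice of a finite $F$ containing $\omega\triangle\omega'$. Moreover, given a null set, almost no $\omega$ has an admissible modification in it. We may therefore apply almost sure statements to admissible modifications.

\begin{Lemma}\label{lem:rigid}
If $p_x\in\{0,1\}$ almost surely for all $x$, then every $K^F$ is almost surely a projection, and $M$ is number rigid.
\end{Lemma}
\begin{proof}
A DPP on a finite set is a mixture of projection DPPs, in which each eigenvector is kept independently with probability equal to its eigenvalue \cite[Theorem~7]{HKPV}. The DPP of a subspace $H\subset\C^F$ charges $\sigma\subset F$ exactly when restriction $H\to\C^\sigma$ is bijective.

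Suppose that $K^F$ has an eigenvalue in $(0,1)$. The mixture then charges two subspaces $H\subset H'$ with $\dim H'=\dim H+1$. Take $\sigma$ charged by the DPP of $H$, a nonzero $h\in H'$ vanishing on $\sigma$, and $x$ with $h(x)\ne0$. Both $\sigma$ and $\sigma\cup\{x\}$ have positive conditional probability, so $0<p_x<1$ at an admissible modification. By hypothesis, this happens with probability zero. Hence $K^F$ is a projection and $\#(\omega\cap F)=\operatorname{rank}K^F$ almost surely.
\end{proof}

\section{Prescribed spectrum and random support}\label{sect:dimension}

In this section $M$ is any stationary probability measure on $\Omega$ with trivial tail. We write $\tau_x$ for translation by $x$.

\subsection{Von Neumann dimension}
Consider essentially bounded measurable families of operators $T(\omega)$ on $\ell^2(\X)$ with $T(\tau_x\omega)=\tau_xT(\omega)\tau_{-x}$. They form a von Neumann algebra with the faithful normal tracial state $T\mapsto\Ex(e_0,Te_0)$. This is the group measure space construction \cite[Chapter~V]{Takesaki}; for uses of such traces in the theory of DPPs, see \cite{LT}.

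For an equivariant random closed subspace $V$ with orthogonal projection $P_V$, put $\dim V=\Ex\|P_Ve_0\|^2$. Then $\dim V=0$ if and only if $V=0$ almost surely, and Kaplansky's formula gives
\begin{equation}\label{eq:kaplansky}
\dim(V\cap W)+\dim\overline{V+W}=\dim V+\dim W.
\end{equation}
For measurable $E\subset\T^d$ and $A\in\Sigma$, set
\[
Y_A(\omega)=\{x\mid\tau_{-x}\omega\in A\},\qquad V(E,A)=\cH_E\cap\ell^2(Y_A).
\]
Projections onto such intersections are measurable, being strong limits of alternating products of the two projections. We have $\dim\cH_E=\lambda(E)$ and $\dim\ell^2(Y_A)=M(A)$. Applying \eqref{eq:kaplansky} inside $\cH_E$ and inside $\ell^2(Y_A)$ gives, for $E'\subset E$ and $A'\subset A$,
\begin{equation}\label{eq:lipschitz}
0\le\dim V(E,A)-\dim V(E',A')\le\lambda(E\setminus E')+M(A\setminus A').
\end{equation}
The orthogonal complement of $\cH_E+\ell^2(Y_A)$ is $V(E^c,A^c)$. Thus \eqref{eq:kaplansky} also gives
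\begin{equation}\label{eq:index}
\dim V(E,A)-\dim V(E^c,A^c)=\lambda(E)+M(A)-1.
\end{equation}

\subsection{A zero-one law}

\begin{Lemma}\label{lem:zero-one}
Suppose that $A$ depends on finitely many coordinates and that $\dim V(E,A)>0$. Then almost surely, for every $x\in\X$, there is $h\in\cH_E$ with $h(x)=1$ and $\supp h\subset Y_A\cup\{x\}$.
\end{Lemma}
\begin{proof}
By stationarity it suffices to treat $x=0$. For a finite $F\subset\X\setminus\{0\}$, let $G_F$ be the event that some $h\in\cH_E$ satisfies
\[
h(0)\ne0,\qquad\supp h\subset(Y_A\setminus F)\cup\{0\}.
\]
These events decrease as $F$ grows. Since $A$ depends on finitely many coordinates, any given finite set of coordinates is irrelevant to $G_F$ for large $F$. Hence $G=\bigcap_FG_F$ is a tail event, and it suffices to prove $M(G)>0$.

Put $V=V(E,A)$. The event $\{P_Ve_0\ne0\}$ has positive probability. We show that it is contained in each $G_F$ up to a null set.

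Fix $F$ and let $n=\#F$. Choose $\theta_k\to0$ in $\T^d$ such that each character $z_k(x)={\rm e}^{2\pi{\rm i}\theta_k\cdot x}$ is injective on $\Z^d$. Set
\[
E_k=\bigcap_{j=0}^n(E-j\theta_k),\qquad V_k=V(E_k,A)\subset V.
\]
Translations are continuous in $L^1(\T^d)$, so $\lambda(E\setminus E_k)\to0$. By \eqref{eq:lipschitz}, the nonnegative variables $\|P_Ve_0\|^2-\|P_{V_k}e_0\|^2$ tend to zero in mean. Almost surely on $\{P_Ve_0\ne0\}$, we can therefore find $k$ and $g\in V_k$ with $g(0)\ne0$.

Multiplication by $z_k$ shifts the Fourier transform by $\theta_k$. Hence $z_k^jg\in\cH_E$ for $0\le j\le n$, and
\[
h(x)=g(x)\prod_{y\in F}\big(z_k(x)-z_k(y)\big)
\]
belongs to $\cH_E$. It is supported in $Y_A\setminus F$, and $h(0)\ne0$ by injectivity of $z_k$. Thus $G_F$ occurs.
\end{proof}

The dimension is stable under approximation of $A$, so its value can be found without a locality assumption. For an arc $E$ and independent randomness, the next statement belongs to the classical theory of random exponentials; compare \cite{CLP}.

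\begin{Proposition}\label{prop:dimension}
For every measurable $E\subset\T^d$ and every $A\in\Sigma$,
\[
\dim V(E,A)=\max\{0,\lambda(E)+M(A)-1\}.
\]
\end{Proposition}
\begin{proof}
Let $A$ first depend on finitely many coordinates. By \eqref{eq:index}, it suffices to show that $\dim V(E,A)>0$ implies $V(E^c,A^c)=0$. Take $c\in V(E^c,A^c)$ and $x\in\X$, and let $h$ be given by Lemma~\ref{lem:zero-one}. The supports of $h$ and $c$ meet at most in $x$, so $0=(h,c)=c(x)$.

A general $A$ is a limit in measure of events depending on finitely many coordinates. By \eqref{eq:lipschitz}, both sides of the formula pass to the limit.
\end{proof}

\section{Finite energy}\label{sect:energy}

\subsection{Proof of Theorem~\ref{thm:pfaffian}}
Assume that $\lambda(E_+)>\rho$. A vector $v$ lies in the range of a positive semidefinite matrix $N$ if and only if $N\ge\delta vv^*$ for some $\delta>0$. Hence we can choose $\delta>0$ such that
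\[
E=\big\{\theta\mid1-\widehat S(\theta)\ge\delta\operatorname{diag}(1,0)\big\}
\]
satisfies $\lambda(E)>\rho$. Then $1-S\ge\delta(P_{\cH_E}\oplus0)$. By the Douglas range inclusion lemma,
\[
\cH_E\oplus0\subset\ran(1-S)^{1/2}.
\]
Take $A=\{\omega(0)=0\}$, so that $Y_A=\X\setminus\omega$. By \eqref{eq:index}, $\dim V(E,A)\ge\lambda(E)-\rho>0$. Lemmas~\ref{lem:tail} and~\ref{lem:zero-one} almost surely provide $h\in\cH_E$ that equals $1$ at the origin and vanishes on $\omega\setminus\{0\}$. Lemma~\ref{lem:criterion}(1) gives $p_0>0$ almost surely, and insertion tolerance follows by stationarity.

For deletion tolerance, use $\operatorname{diag}(0,1)$, the event $A=\{\omega(0)=1\}$, and Lemma~\ref{lem:criterion}(2). \qed

\subsection{Proof of Theorem~\ref{thm:main}(1)}
Here $1-\widehat S(\theta)=\operatorname{diag}(f(\theta),1-f(-\theta))$ and $\rho=\int f\,{\rm d}\lambda$. Since $0<f<1$ on a set of positive measure,
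\[
\lambda(E_+)=\lambda\{f>0\}>\rho,\qquad\lambda(E_-)=\lambda\{f<1\}>1-\rho.
\]
Theorem~\ref{thm:pfaffian} applies. \qed

\subsection{The insertion kernel}
For a projection, both inequalities above become equalities. We then reverse the argument, and use the possibility of inserting particles to construct functions with almost the prescribed spectrum.

\begin{Lemma}\label{lem:insertion}
Let $M=M^f$. There is a measurable, almost surely positive semidefinite kernel $L_\omega(x,y)$ on $\X\times\X$ with the following properties.
\begin{enumerate}
\item For finitely supported $u$, we have $\Ex(u,L_\omega u)\le(u,Ku)$.
\item Almost surely, $L_\omega(x,x)>0$ if and only if $x\notin\omega$ and $p_x(\omega)>0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Consider the complex measures $\mu_{xy}(A)=(a_y\bm1,\Pi(A)a_x\bm1)$. Let $L_\omega(x,y)$ be the density of the absolutely continuous part of $\mu_{xy}$ with respect to $M$. For finitely supported $u$,
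\[
\sum_{x,y}\overline{u(x)}u(y)\mu_{xy}(A)=\Big\|\Pi(A)\sum_x\overline{u(x)}a_x\bm1\Big\|^2
\]
is a positive measure of total mass $(u,Ku)$. Its absolutely continuous part has density $(u,L_\omega u)$. This proves (1). Letting $u$ run through the vectors with entries in $\mathbb Q+{\rm i}\mathbb Q$ proves positive semidefiniteness.

Next, $\mu_{xx}(A)=M\{\omega\mid x\in\omega,\ \omega\setminus\{x\}\in A\}$, so $\mu_{xx}$ is carried by $\{x\notin\omega\}$. Identify this event with $\{0,1\}^{\X\setminus\{x\}}$, and let $m$ be the corresponding marginal of $M$. On this event, $\mu_{xx}=p_xm$ and $M=(1-p_x)m$. Hence, $M$-almost surely, $L_\omega(x,x)$ equals $p_x/(1-p_x)$ if $x\notin\omega$ and $0$ otherwise.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}
Let $f=\chi_E$ and $\rho=\lambda(E)=\lambda(\overline E)$. Suppose that $M=M^f$ is not number rigid. By Lemma~\ref{lem:rigid} and stationarity, $0<p_0<1$ with positive probability. Thus
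\[
A=\{\omega\mid0\notin\omega,\ p_0(\omega)>0\}
\]
has positive probability, and $Y_A=\{x\mid L_\omega(x,x)>0\}$ almost surely. We show that $M(A)\ge1-\rho$.

For $0<\eta<1/2$, let $Q=[-\eta,\eta]^d$ and $E_\eta=\overline E+Q$. Define $\phi\in\ell^2(\X)$ by $\hat\phi=\chi_Q$. Then $\phi$ is real and bounded, $\phi(0)>0$, and $\phi\cH_E\subset\cH_{E_\eta}$. Set
\[
T_\omega(x,y)=\phi(x)L_\omega(x,y)\phi(y).
\]
This kernel is positive semidefinite, with expected trace at most $\rho\|\phi\|^2$. It therefore defines a trace class operator almost surely. By Lemma~\ref{lem:insertion}(1) and Fatou's lemma,
\[
\Ex(u,T_\omega u)\le(\phi u,K\phi u),\qquad u\in\ell^2(\X).
\]
If $u\perp\cH_{E_\eta}$, then $\phi u\perp\cH_E$, and the right-hand side vanishes. Using a countable dense set of such $u$, we obtain $\ran T_\omega\subset\cH_{E_\eta}$ almost surely.

A positive semidefinite kernel vanishes on every row whose diagonal entry is zero. Hence $T_\omega e_0$ is supported in $Y_A$, and so $T_\omega e_0\in V(E_\eta,A)$. This vector is nonzero on $A$. Thus $\dim V(E_\eta,A)>0$, and Proposition~\ref{prop:dimension} gives
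\[
\lambda(E_\eta)+M(A)>1.
\]
As $\eta\downarrow0$, we have $\lambda(E_\eta)\downarrow\lambda(\overline E)=\rho$. Therefore $M(A)\ge1-\rho=M(0\notin\omega)$, and
\[
M(p_0=0)=M(p_0=0,\ 0\notin\omega)=0.
\]
This is insertion tolerance. The complement $\X\setminus\omega$ has law $M^{\chi_{E^c}}$ and is not number rigid, and $\partial E^c=\partial E$. The same argument applied to it gives deletion tolerance. \qed

\section{Quasi-invariance}\label{sect:quasi}

Until Section~\ref{subsect:corollary}, let $\X=\Z$ and $M=M^{\chi_E}$, where $E$ is a union of $m$ disjoint arcs and $0<\rho=\lambda(E)<1$.

\subsection{The exchange matrix}
Number rigidity of $M$ is known \cite{Ghosh,BDQ}, and we recall the reason. The sequence $\omega(x)-\rho$ has spectral density $\lambda(E\setminus(E+\theta))\le m|\theta|$, whose reciprocal is not integrable. By Kolmogorov's interpolation theorem, each term lies in the closed linear span of the others. Thus $p_x\in\{0,1\}$ almost surely. By Lemma~\ref{lem:rigid}, $K^F$ is the projection onto a subspace $H^F\subset\C^F$.

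For a projection, the Schur complement \eqref{eq:schur} is the projection onto the reduced subspace \cite[Section~7]{BO}; see also \cite[Section~4]{Koshida}. That is,
\begin{equation}\label{eq:reduction}
H^F=\big\{h|_F\bigm| h\in H^{F'},\ h=0\text{ on }\omega\cap(F'\setminus F)\big\},\qquad F\subset F'.
\end{equation}
Almost surely $\omega\cap F$ has positive conditional probability, so restriction $H^F\to\C^{\omega\cap F}$ is bijective. For $x\in\omega\cap F$, let $h_x\in H^F$ be the vector that restricts to $e_x$, and define
\[
\ell(x,y)=h_x(y),\qquad y\in F\setminus\omega.
\]
By \eqref{eq:reduction}, this does not depend on $F$. We obtain a translation-equivariant random matrix $\ell$, with rows indexed by $\omega$ and columns by $\X\setminus\omega$.

The conditional probability of a configuration in $F$ is proportional to the squared modulus of the corresponding minor of the basis $\{h_x\}$. Consequently, for finite $U\subset\omega$ and $W\subset\X\setminus\omega$ of equal size,
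\begin{equation}\label{eq:exchange}
(\omega\setminus U)\cup W\text{ is admissible}\quad\Longleftrightarrow\quad\det[\ell(x,y)]_{x\in U,\,y\in W}\ne0.
\end{equation}

\subsection{Two observations}
Let $\mathcal G$ be the bipartite graph on $\X$ in which $x\in\omega$ and $y\notin\omega$ are adjacent when $\ell(x,y)\ne0$.

\begin{Lemma}\label{lem:connected}
If no nontrivial rotation preserves $E$ up to a null set, then $\mathcal G$ is almost surely connected.
\end{Lemma}
\begin{proof}
A set $R\subset F$ is a union of components of the induced graph $\mathcal G|_F$ if and only if each $h_x$ is supported in $R$ or in $F\setminus R$. Since a vector of $H^F$ is determined by its values on $\omega\cap F$, this is equivalent to $\chi_RH^F\subset H^F$, that is, to $[\chi_R,K^F]=0$. Thus the components of $\mathcal G|_F$ are those of the graph of nonzero entries of $K^F$. In particular, they are $\Sigma_{\X\setminus F}$-measurable.

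The event that $x$ and $y$ are connected in $\mathcal G$ is the increasing union over $F$ of the events that they are connected in $\mathcal G|_F$. It is therefore a tail event up to a null set. If $K(x,y)\ne0$, it has positive probability by \eqref{eq:mean}, and hence probability one by Lemma~\ref{lem:tail}.

Finally, $\{n\mid K(n,0)\ne0\}$ generates $\Z$. Otherwise it would lie in $q\Z$ for some $q\ge2$, and $E$ would be invariant under rotation by $1/q$.
\end{proof}

The second observation uses the classical fact that Schur complementation does not increase displacement rank \cite{KS}.

\begin{Lemma}\label{lem:rank}
Almost surely, the matrix $N(x,y)=(y-x)\ell(x,y)$ has rank at most $2m$.
\end{Lemma}
\begin{proof}
Let $D$ be multiplication by the coordinate on $\Z$. If the arcs are $[\alpha_j,\beta_j]$, then
\[
(x-y)K(x,y)=\frac1{2\pi{\rm i}}\sum_{j=1}^m\big({\rm e}^{2\pi{\rm i}\beta_j(x-y)}-{\rm e}^{2\pi{\rm i}\alpha_j(x-y)}\big).
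\]
Let $C$ be the restriction of $K-\chi_{\Lambda\setminus\omega}$ to $F\cup\Lambda$. By this formula, $[D,C]$ has rank at most $2m$. Block multiplication gives
\[
[D,K^{F,\Lambda}]=\begin{pmatrix}1&-C_{F\Lambda}C_{\Lambda\Lambda}^{-1}\end{pmatrix}[D,C]\begin{pmatrix}1\\-C_{\Lambda\Lambda}^{-1}C_{\Lambda F}\end{pmatrix}.
\]
Passing to the limit, we get $\operatorname{rank}[D,K^F]\le2m$.

The vector $(D-x)h_x$ vanishes on $\omega\cap F$ and takes the values $N(x,y)$ on $F\setminus\omega$. The map $1-K^F$ is injective on vectors vanishing on $\omega\cap F$, and
\[
(1-K^F)(D-x)h_x=[D,K^F]h_x.
\]
So the submatrix of $N$ with indices in $F$ has rank at most $2m$, for every finite $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:arcs}}
Suppose that a nontrivial rotation preserves $E$. Since $\chi_E$ is not constant, the rotation has finite order $q\ge2$. Then $K$, and with it each $K^F$, is block diagonal over the residue classes modulo $q$. Hence $\ell(0,1)=0$ on the event $\{0\in\omega,\ 1\notin\omega\}$, which has probability $\rho(1-\rho)>0$. By \eqref{eq:exchange}, the transposition of $0$ and $1$ does not preserve the measure class.

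Now suppose that there is no such rotation. Since transpositions generate $\Sym$, it suffices by \eqref{eq:exchange} to show that, for fixed $x\ne y$, the event
\[
Z=\{x\in\omega,\ y\notin\omega,\ \ell(x,y)=0\}
\]
is null. We show that $Z$ can be destroyed by a modification of bounded cost arbitrarily far away.

Fix $\varepsilon>0$. By Lemmas~\ref{lem:rank} and~\ref{lem:connected}, we can choose successively finite sets $I\subset I'$ and $\gamma>0$ such that, with probability at least $1-\varepsilon$:
\begin{enumerate}
\item[(a)] the submatrix of $N$ with indices in $I$ has the same rank as $N$;
\item[(b)] the set $I$ lies in one component of $\mathcal G|_{I'}$;
\item[(c)] every admissible modification in $I'$ has conditional probability at least $\gamma$ given $\Sigma_{\X\setminus I'}$.
\end{enumerate}
Let $G_n$ be the same event for $I+n$ and $I'+n$. By stationarity, $M(G_n)\ge1-\varepsilon$. Take $n$ so large that $x,y\notin I'+n$, and consider a typical $\omega\in Z\cap G_n$.

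Row $x$ and column $y$ of $N$ are nonzero, because $\mathcal G$ is connected. By (a), the columns indexed in $I+n$ span all columns of $N$, and the rows indexed in $I+n$ span all rows. Hence both $x$ and $y$ have neighbours in $I+n$. By (b), some path in $\mathcal G$ from $x$ to $y$ has all its interior vertices in $I'+n$. As in the augmenting path method for matroids, take a shortest such path,
\[
x=x_0,\ y_1,\ x_1,\ \dots,\ y_k,\ x_k,\ y_{k+1}=y.
\]
Here $k\ge1$, since $\ell(x,y)=0$. By minimality, $\ell(x_i,y_j)\ne0$ exactly when $j\in\{i,i+1\}$. Therefore the two matrices
\[
[\ell(x_i,y_j)]_{1\le i,j\le k},\qquad[\ell(x_i,y_{j+1})]_{0\le i,j\le k}
\]
are triangular with nonzero diagonal entries. By \eqref{eq:exchange}, both
\[
\omega'=(\omega\setminus\{x_1,\dots,x_k\})\cup\{y_1,\dots,y_k\}\qquad\text{and}\qquad\omega''=(\omega'\setminus\{x\})\cup\{y\}
\]
are admissible modifications of $\omega$. Thus $\omega''$ is an admissible modification of $\omega'$, which means that $\omega'\notin Z$. Since $\omega'$ differs from $\omega$ only in $I'+n$, property (c) gives
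\[
g_n:=M\big(Z^c\mid\Sigma_{\X\setminus(I'+n)}\big)\ge\gamma\qquad\text{almost surely on }Z\cap G_n.
\]

On the other hand, approximating $Z$ by events depending on finitely many coordinates shows that $g_n\to\chi_{Z^c}$ in $L^1$ as $n\to\infty$. Hence
\[
\gamma\,(M(Z)-\varepsilon)\le\Ex[\chi_Zg_n]\longrightarrow0.
\]
Thus $M(Z)\le\varepsilon$ for every $\varepsilon>0$. \qed

\subsection{Proof of Corollary~\ref{cor:irreducible}}\label{subsect:corollary}
For a quasi-invariant $M$, the representation $\mathcal T^M$ is irreducible if and only if $M$ is ergodic \cite[Section~2]{Ols20}. By Lemma~\ref{lem:tail}, it suffices to show that every $\Sym$-invariant event $A$ agrees almost surely with a tail event.

In the rigid case we argue as in \cite{Buf}. The indicator $\chi_A$ is a function of $\omega\setminus F$ and $\#(\omega\cap F)$, so it is almost surely $\Sigma_{\X\setminus F}$-measurable for every finite $F$.

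In the finite energy case, let $\omega^z$ be $\omega$ flipped at $z$. The densities of the laws of $\omega^z$ with respect to $M$ are translates of one integrable function, so they are uniformly integrable. Approximating $A$ by events depending on finitely many coordinates, we get $\chi_A(\omega^z)\to\chi_A(\omega)$ in probability as $|z|\to\infty$.

Fix $x$ and let $C=\{\chi_A(\omega^x)\ne\chi_A(\omega)\}$. If $\omega(z)=\omega(x)$, then $\omega^x$ and $\omega^z$ differ by a transposition. Hence $M(C\cap\{\omega(z)=\omega(x)\})\to0$. By tail triviality, $\omega(z)$ is asymptotically independent of any fixed event, so this limit is at least $\min\{\rho,1-\rho\}M(C)$. Thus $M(C)=0$. The event $A$ is almost surely invariant under every flip, and since flips preserve null sets, it agrees almost surely with a tail event. \qed

\end{document}
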